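\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\hP}{\widehat P}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Embeddings and immersions of quasitoric manifolds]{Equivariant embeddings and immersions of quasitoric manifolds: halving the trivial summand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12; Secondary 57R40, 57R42}
\keywords{Quasitoric manifolds, torus actions, equivariant embeddings, removal of singularities}

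\begin{abstract}
Buchstaber and Kustarev embedded every quasitoric manifold $M^{2n}$ equivariantly in $\R^n\times\C^q$, where $q$ is the number of distinct edge weights. The factor $\C^q$ cannot be reduced. We prove that $\R^n$ can be replaced by $\R^{\lceil n/2\rceil+1}$, and by $\R^{\lfloor n/2\rfloor}$ in the case of immersions. The bound for immersions is optimal for every $n\geqslant2$. The bound for embeddings is within $1$ of the optimum for even $n$ and within $2$ for odd $n$.
\end{abstract}

\maketitle

\section{Preface}

Three known theorems form the background of this paper.\\

{\bf Theorem (Mostow, Palais).} Every compact manifold with a smooth action of a compact Lie group embeds equivariantly in a finite-dimensional representation.\\

{\bf Theorem (Buchstaber--Kustarev \cite{BK}).} Let $M^{2n}$ be a quasitoric manifold over a simple polytope $P$. Its moment map extends to a real-algebraic equivariant embedding $M\to\R^n\times\C^q$. Here $\C^q$ is the sum of the distinct characters attached to the edges of $P$, so that $q$ is at most the number of edges $f_1(P)$.\\

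{\bf Theorem (Smale--Hirsch \cite{Hirsch}).} Let $X,Y$ be manifolds without boundary, $\dim X<\dim Y$, and let $Z\subset X$ be closed. A bundle monomorphism $TX\to TY$ that is the differential of an immersion near $Z$ is homotopic, through monomorphisms fixed near $Z$, to the differential of an immersion.\\

Our subject is the smallest representation in which a quasitoric manifold can be placed. Looking at the tangent spaces at the fixed points, one sees that the target of any equivariant immersion contains $\C^q$. The question is therefore how much of $\R^n$ is needed if the embedding is not required to extend the moment map.

The answer is about one half. For $n\geqslant 2$ we construct a real-algebraic equivariant embedding
$$
M\to\R^d\times\C^q,\qquad d=\min\bigl(n-1,\ \lceil n/2\rceil+1\bigr)
$$
(theorem \ref{main}), and an equivariant immersion with $d=\lfloor n/2\rfloor$ (theorem \ref{imm}). In the opposite direction, for every $n\geqslant2$ there is a toric manifold that does not immerse equivariantly in any representation of dimension less than $2q+\lfloor n/2\rfloor$ (theorem \ref{products}). This settles the problem for immersions. For embeddings we fall short of the exact value: the two bounds differ by at most $1$ for even $n$ and by at most $2$ for odd $n$. In terms of the number of edges, we lower the dimension $2f_1(P)+n$ given by \cite{BK} to $2f_1(P)+1$, which is optimal (theorem \ref{edges}).

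To our knowledge the bound of \cite{BK} has not been improved before. General existence results for equivariant embeddings and immersions are due to Wasserman \cite{Was}, Bierstone \cite{Bier} and Komiya \cite{Kom}. Minimal equivariant embeddings of flag manifolds and other homogeneous spaces were found recently in \cite{WLY,WY}. Non-equivariant bounds for quasitoric manifolds are studied in \cite{BG}.

We start from the monomials of \cite{BK} and multiply them by functions on $P$. Following Haefliger \cite{Hae}, we first solve a homotopy problem on the space of pairs of points and then realize the solution by a map. The second step uses the removal of singularities of Gromov and Eliashberg \cite{GE} (see also \cite{Szucs}). We give it in full, since all orbit types have to be treated at once. The new ingredient is the solution of the homotopy problem. It rests on the convexity of $P$ and on the fact that a large face with few weights has many weights common to all its vertices.

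\section{Notation}

$P=\{x\in\R^n\colon \ell_a(x)\geqslant0,\ a=1,\ldots,m\}$ is a simple polytope with facets $F_a$, where $\ell_a(x)=\pr{\nu_a}{x}+b_a$; we count $P$ among its faces;

$\mathring F$ is the relative interior of a face $F$, $L_F\subset\R^n$ is its direction space, and $F(x)$ is the face whose relative interior contains $x$;

$\lambda_1,\ldots,\lambda_m\in\mathbb Z^n$ are the columns of the characteristic matrix $\Lambda$; the $\lambda_a$ of the facets through any vertex form a basis of $\mathbb Z^n$;

$M=\Z_P/K$ is the quasitoric manifold, where $\Z_P$ consists of the $z\in\C^m$ with $(|z_a|^2)_a=(\ell_a(x))_a$ for some $x\in P$, and $K$ is the kernel of $\Lambda\colon\mathbb T^m\to T=\mathbb T^n$;

$\pi\colon M\to P$ is the moment map, $s(x)=[\sqrt{\ell_1(x)},\ldots,\sqrt{\ell_m(x)}\,]$ is its section, and $T_F\subset T$ is the isotropy subgroup over $\mathring F$;

$W_v$ is the basis dual to the $\lambda_a$ at a vertex $v$; its elements are the {\it weights} of the edges at $v$. Weights are taken up to sign, with a representative fixed once and for all;

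$W=\bigcup_vW_v$, $q=|W|$, and $\C^q$ is the sum of the characters $w\in W$;

$\varphi_w\colon M\to\C$ is the monomial $\prod_a\hat z_a^{\pr{w}{\lambda_a}}$, where $\hat z^{\,r}$ means $z^r$ for $r\geqslant0$ and $\bar z^{\,-r}$ for $r<0$. It is equivariant with weight $w$, and
$$
|\varphi_w|^2=p_w\circ\pi,\qquad p_w=\prod_a\ell_a^{|\pr{w}{\lambda_a}|};
$$

$W(F)=\{w\in W\colon p_w>0\mbox{ on }\mathring F\}$; this set has rank $\dim F$, and $e(F)=|W(F)|-\dim F$ is the {\it excess} of $F$. Faces $F,F'$ are {\it parallel} if $W(F)=W(F')$.

\section{Weights and divided differences}

If $v$ is a vertex of $F(x)$, then every facet through $x$ contains $v$. This gives the following property.
\begin{itemize}
\item[$(*)$] If $v$ is a vertex of $F(x)$ and $w\in W_v$ is dual to $\lambda_a$, then near $x$ the function $p_w$ is $\ell_a$ times a positive function.
\end{itemize}

\begin{lemma}\label{cover}
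There are open subsets $O_w\subset P$, $w\in W$, such that:
\begin{enumerate}
\item for every $x\in P$, all $w$ with $x\in O_w$ lie in $W_v$ for a single vertex $v$ of $F(x)$;
\item if $F$ and $F'$ are parallel (possibly equal), then at least $\dim F-2e(F)$ of the sets $O_w$ contain $F\cup F'$.
\end{enumerate}
\end{lemma}

{\it Proof.}
Let $\beta_v$ be the partition of unity on $P$ proportional to the products $\prod_{a\colon v\notin F_a}\ell_a$. Then $\beta_v(x)>0$ exactly when $v\in F(x)$. Put
$$
\chi_w=\sum_{v\colon w\in W_v}\beta_v,\qquad O_w=\Bigl\{\chi_w>\frac n{n+1}\Bigr\}.
$$
If $x\in O_w$ for all $w$ in a set $S$ with $|S|\leqslant n+1$, then
$$
\sum_v\beta_v(x)\,|S\setminus W_v|=\sum_{w\in S}(1-\chi_w(x))<1 .
$$
So $S\subset W_v$ for some vertex $v$ of $F(x)$. In particular $|S|\leqslant n$, and (1) follows.

Let $k=\dim F$ and $e=e(F)$. The linear relations in $W(F)$ form a space of dimension $e$. Let $e'\leqslant e$ be the dimension of the subspace spanned by three-term relations, and let $N$ be the set of weights that occur in such relations. Then $|N|\leqslant3e'$, and $N$ has rank at most $|N|-e'$.

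For a vertex $v$ of $F$, the set $W_v\cap W(F)$ consists of $k$ independent vectors. When we move along an edge of $F$ with weight $w$, each of them changes, up to sign, by a multiple of $w$. A vector that does change lies in $N$, and so does its replacement. Hence $\Pi=(W_v\cap W(F))\setminus N$ is the same for all vertices of $F$, and $|\Pi|\geqslant k-|N|+e'$. Define $\Pi'$ for $F'$ in the same way. Both sets lie in $W(F)\setminus N$, which has $k+e-|N|$ elements. Therefore
$$
|\Pi\cap\Pi'|\geqslant k-|N|+2e'-e\geqslant k-2e .
$$
For $w\in\Pi\cap\Pi'$ we have $\chi_w=1$ on $F\cup F'$.
$\Box$\\

Consider the compact semialgebraic set of {\it triples}
$$
\hP=\{\omega=(x,x',\xi)\in P\times P\times S^{n-1}\colon x-x'=|x-x'|\,\xi\}
$$
with the free involution $\bar\omega=(x',x,-\xi)$. A triple is {\it diagonal} if $x=x'$. For a smooth function $f$ put $Df(\omega)=\int_0^1df_{x'+t(x-x')}(\xi)\,dt$. This equals $(f(x)-f(x'))/|x-x'|$ off the diagonal and $df_x(\xi)$ on it. The function $Df$ is {\it odd}: $Df(\bar\omega)=-Df(\omega)$.

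Fix $d\geqslant1$. Let $\I=\{1,\ldots,d\}\sqcup W$ and set $p_1=\ldots=p_d=1$. For $i\in\I$ put $\rho_i(\omega)=p_i(x)p_i(x')$. Call $\omega$ {\it critical} if $Dp_w(\omega)=0$ for all $w$ with $\rho_w(\omega)=0$. For parallel faces $F,F'$ let $\Omega(F,F')$ be the set of triples with $x\in\mathring F$, $x'\in\mathring F'$, and $\xi\in L_F$ if $x=x'$. Its off-diagonal part is a manifold of dimension $2\dim F$, and its diagonal part is a manifold of dimension $2\dim F-1$.

\begin{lemma}\label{crit}
Every critical triple lies in some $\Omega(F,F')$.
\end{lemma}

{\it Proof.}
If $x\ne x'$, then the same functions $p_w$ vanish at $x$ and at $x'$, so $F(x)$ and $F(x')$ are parallel. If $x=x'$, then $(*)$ gives $\pr{\nu_a}{\xi}=0$ for every facet $F_a$ through $x$.
$\Box$

\begin{definition}
A {\it system} consists of smooth functions $\theta_w$ on $P$, $w\in W$, and odd functions $\Phi_i$ on $\hP$, $i\in\I$. Each $\Phi_i$ must extend smoothly to $\R^n\times\R^n\times S^{n-1}$, and on the set $\{\rho_i=0\}$ it must equal $Dp_i$ times a factor bounded below by a positive constant. A {\it zero} of the system is a triple $\omega$ at which all $\Phi_i$ vanish and
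\begin{equation}\label{phase}
\exists\,\tau\in\R^n\colon\quad D\theta_w(\omega)=\pr{w}{\tau}\quad\mbox{for all $w$ with }\rho_w(\omega)>0 .
\end{equation}
The system is {\it integrable} if $\Phi_i=D(p_ig_i)$ for all $i$, with smooth $g_i>0$.
\end{definition}

Note that $D(p_ig_i)$ always satisfies the requirement on $\{\rho_i=0\}$, and that all zeros are critical.

\begin{lemma}\label{criterion}
If an integrable system has no diagonal zeros, then $M$ has a real-algebraic equivariant immersion in $\R^d\times\C^q$. If it has no zeros at all, then $M$ has such an embedding.
\end{lemma}

{\it Proof.}
Regard functions on $P$ as functions on $M$. For $\varepsilon>0$ put
$$
f=\bigl(g_1,\ldots,g_d,\ (\sqrt{g_w}\,e^{\sqrt{-1}\,\varepsilon\theta_w}\varphi_w)_{w\in W}\bigr).
$$
The tangent space at a point over $x\in\mathring F$ splits into pairwise non-isomorphic isotypic parts for $T_F$. They are the tangent space to $\mathring F\times T/T_F$ and one complex line for each facet $F_a\supset F$. It suffices to check that $df$ is injective on each part. On the line of $F_a$ this is ensured by $\varphi_w$ with $w$ as in $(*)$. If $(\xi,\tau)$ is tangent to $\mathring F\times T/T_F$ and is killed by $df$, then $d(p_ig_i)(\xi)=0$ for all $i$ and $\varepsilon\,d\theta_w(\xi)+\pr{w}{\tau}=0$ for $w\in W(F)$. As there are no diagonal zeros, $\xi=0$. Then $\tau=0$, because the characters from $W(F)$ embed $T/T_F$ in $\mathbb T^{W(F)}$.

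Suppose that $f(t\cdot s(x))=f(t'\cdot s(x'))$ and let $F=F(x)$. Then all $p_ig_i$ agree at $x$ and $x'$. Moreover, the vector $\varepsilon(\theta_w(x)-\theta_w(x'))_{w\in W(F)}$ exponentiates into the image of $T$ in $\mathbb T^{W(F)}$. This image is a closed subgroup, so for small $\varepsilon$, uniformly in $x,x'$, the vector lies in its Lie algebra. If $x\ne x'$, we obtain a zero. If $x=x'$, then $t^{-1}t'\in T_F$ and the two points coincide.

Finally, $C^1$-approximation of the functions on $P$ by polynomials makes $f$ polynomial in $z,\bar z$.
$\Box$\\

By a {\it perturbation} of a system we mean adding $D(p_i\alpha_i)$ to $\Phi_i$ and $\alpha'_w$ to $\theta_w$, where $\alpha_i,\alpha'_w$ are polynomials of degree at most $5$ with small coefficients. Functions of the form $D(p_ig_i)$ keep this form. Condition (\ref{phase}) is closed jointly in $\omega$ and $\theta$, so the absence of zeros on a closed subset of $\hP$ survives small perturbations.

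On $\Omega(F,F')$ the zeros are defined by
$$
c(F)=d+\dim F+2e(F)
$$
equations: $d+|W(F)|$ equations $\Phi_i=0$, and $e(F)$ linear equations expressing (\ref{phase}). A perturbation adds to each of them, independently, a term $Df$. The function $f$ can have arbitrary $1$-jets at three given points of faces parallel to $F$, or an arbitrary $2$-jet at one such point. We use Sard's lemma in the following form: if a perturbation changes more than $r$ equations on an $r$-manifold independently at each point, then for almost every perturbation these equations have no solution. In particular:

\begin{lemma}\label{generic}
After a generic perturbation, $\Omega(F,F')$ contains no zeros if $\dim F-2e(F)<d$, and no diagonal zeros if $\dim F-2e(F)\leqslant d$. $\Box$
\end{lemma}

\section{Equivariant embeddings of quasitoric manifolds}

\begin{theorem}\label{main}
Every quasitoric manifold $M^{2n}$, $n\geqslant2$, has a real-algebraic equivariant embedding in $\R^d\times\C^q$ with
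$$
d=\min\bigl(n-1,\ \lceil n/2\rceil+1\bigr).
$$
If $n$ is odd and every facet has positive excess, one can take $d=(n+1)/2$.
\end{theorem}

\begin{theorem}\label{edges}
Let $T$ act on $\C^{f_1(P)}$ by the weights of the edges of $P$, one for each edge. Then $M$ has a real-algebraic equivariant embedding in $\R\times\C^{f_1(P)}$. If these weights are pairwise distinct, then $M$ embeds equivariantly in no representation of smaller dimension.
\end{theorem}

{\it Proof of theorem \ref{edges}.}
Lemmas \ref{crit}, \ref{criterion} and \ref{generic} remain valid if $W$ is replaced by the list of edge weights with repetitions. A face of dimension $k\geqslant2$ has at least $k(k+1)/2$ edges, so now $2e(F)\geqslant k$. Hence for $d=1$ lemma \ref{generic} applies to all faces except the edges of excess $0$, and such an edge is parallel only to itself. Take an integrable system in which $g_1$ is affine and non-constant on every edge. It has no zeros on the closure of $\Omega(F,F)$ for any edge $F$, and a generic perturbation has no zeros at all.

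The target of an equivariant embedding contains $\C^q$. It also contains a trivial summand, since $M$ has more than one fixed point. This proves the last statement.
$\Box$\\

The value $d=n-1$ in theorem \ref{main} is also elementary.

\begin{lemma}\label{first}
For $n\geqslant2$ and $d=n-1$ there is an integrable system without zeros.
\end{lemma}

{\it Proof.}
The function $S=\sum_wp_w$ vanishes on $P$ only at the vertices. At a vertex $v$ its gradient is a positive combination of the $n$ normals $\nu_a$ at $v$. So $dS_v(o-v)>0$ for all $v$ if $o\in P$ is not a vertex. The same then holds for some $o\notin P$. Let $(g_1,\ldots,g_{n-1})$ be the central projection from $o$ to a hyperplane separating $o$ from $P$, shifted to be positive. Put $g_w=e^{-C|x-o|}$. For large $C$ the derivative of $\sum_w p_wg_w$ in the direction of $o$ is positive on all of $P$. Hence there are no zeros, whatever $\theta$ is.
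$\Box$\\

The core of theorem \ref{main} consists of the next two statements.

\begin{proposition}\label{formal}
If $n/2<d<n$, then there is a system without zeros.
\end{proposition}

\begin{proposition}\label{integrate}
Suppose that $\dim F-4e(F)\leqslant2d-3$ for every face $F$. If there is a system without zeros, then there is an integrable system without zeros.
\end{proposition}

{\it Proof of theorem \ref{main}.}
By lemmas \ref{criterion} and \ref{first}, the first statement remains to be proved only for $n\geqslant4$ and $d=\lceil n/2\rceil+1$. When $2d>n$, the hypothesis of proposition \ref{integrate} holds automatically for faces of positive excess. It holds for all faces if $n$ is odd. If $n$ is even, it can fail only for $F=P$ with $e(P)=0$, that is, for $q=n$. That case is proposition \ref{coloured} below. In the second statement $e(P)>0$ as well, so faces of excess $0$ have dimension at most $n-2=2d-3$, and both propositions apply.
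$\Box$\\

We now prove proposition \ref{formal}. Put $j=n-d$, so that $1\leqslant j<d$, and write $\R^n=\R^j\times\R^d$. Choose linear forms $\gamma_w$ on $\R^j$, $w\in W$, any $j$ of which are independent. Let $\Omega\subset\hP$ be the closure of the union of the sets $\Omega(F,F')$ with $\dim F-2e(F)\geqslant d$. By lemma \ref{cover}, for every $\omega\in\Omega$ at least $d$ and at most $n$ of the sets $O_w$ contain both $x$ and $x'$.

For $\omega\in\Omega$ and $u\in\R^j$ put
$$
\Theta_w(\omega,u)=\gamma_w(u)\Bigl(\rho_w(\omega)+\max\bigl(\gamma_w(u)Dp_w(\omega),0\bigr)\Bigr).
$$
These functions are odd for the involution $(\omega,u)\mapsto(\bar\omega,-u)$. Let $\B\subset\Omega\times S^{j-1}$ be their common zero set. Thus at a point of $\B$
\begin{equation}\label{B}
\gamma_w(u)\ne0\quad\Longrightarrow\quad\rho_w(\omega)=0\ \mbox{ and }\ \gamma_w(u)Dp_w(\omega)\leqslant0 .
\end{equation}

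\begin{lemma}\label{key}
The maps $(\omega,u)\mapsto\xi$ and $(\omega,u)\mapsto(u,0)$ from $\B$ to $\R^n\setminus0$ are homotopic through odd maps.
\end{lemma}

{\it Proof.}
We show that both maps factor, up to odd homotopy, through a complex of dimension at most $n-2$.

A {\it label} is a triple $(w,a,\epsilon)$ with $\pr{w}{\lambda_a}\ne0$ and $\epsilon=\pm1$. Let $U_{w,a,+}\subset\B$ be given by the conditions $x,x'\in O_w$, $\gamma_w(u)>0$, $x\in F_a$. Let $U_{w,a,-}$ be its image under the involution; there $\gamma_w(u)<0$ and $x'\in F_a$.

Suppose that $x,x'\in O_w$ and $\gamma_w(u)>0$. Then (\ref{B}) gives $p_w(x)=0$. By lemma \ref{cover}(1) and $(*)$, the point lies in $U_{w,a,+}$ for exactly one $a$. So the sets $U_{w,a,+}$ form a finite partition of an open set into relatively closed parts, and they are open. On $U_{w,a,\epsilon}$ we have
\begin{equation}\label{half}
\epsilon\pr{\nu_a}{\xi}\leqslant0,\qquad\epsilon\gamma_w(u)>0 .
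\end{equation}
Indeed, let $\epsilon=+1$. Off the diagonal the first inequality says that $0=\ell_a(x)\leqslant\ell_a(x')$. On the diagonal it follows from (\ref{B}) and $(*)$. At most $j-1$ forms $\gamma_w$ vanish at $u$. Hence every point of $\B$ lies in at least $d-j+1\geqslant2$ and at most $n$ of the sets $U_{w,a,\epsilon}$.

Let $Y$ be the following simplicial complex. Its vertices are the sets $\sigma$ of at least two labels whose sets $U_{w,a,\epsilon}$ have a common point. Its simplices are the chains of such $\sigma$. Then $\dim Y\leqslant n-2$, and changing all signs $\epsilon$ is a free involution on $Y$. Choose continuous functions $f_\alpha\geqslant0$, positive exactly on the sets $U_\alpha$ and permuted by the involution. Let $t(b)>0$ be the second largest of the numbers $f_\alpha(b)$. The formula
$$
\mu(b)=\frac1{t(b)}\int_0^{t(b)}\bigl[\{\alpha\colon f_\alpha(b)>t\}\bigr]\,dt
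$$
defines a continuous equivariant map $\mu\colon\B\to Y$. The point $b$ lies in $U_\alpha$ for every label $\alpha$ of every vertex that occurs in $\mu(b)$.

For each vertex $\sigma$ there are $\eta_\sigma\in\R^n$ and $u_\sigma\in\R^j$ with
\begin{equation}\label{strict}
\epsilon\pr{\nu_a}{\eta_\sigma}<0,\qquad\epsilon\gamma_w(u_\sigma)>0\qquad\mbox{for all }(w,a,\epsilon)\in\sigma .
\end{equation}
To see this, take a common point $(\omega,u)$ and put $u_\sigma=u$. Let $I^\pm$ be the set of indices $a$ in the labels of $\sigma$ with sign $\pm$. The sets $I^+$ and $I^-$ are disjoint. Otherwise two different weights with $x\in O_w\cap O_{w'}$ would be non-zero on $\lambda_a$ for a facet $F_a\ni x$, contrary to lemma \ref{cover}(1). The faces $G^\pm=\bigcap_{a\in I^\pm}F_a$ are non-empty, since they contain $x$ and $x'$ respectively. Take $y^\pm\in\mathring G^\pm$. As $P$ is simple, $y^\pm$ lies only on the facets from $I^\pm$. Thus $\eta_\sigma=y^+-y^-$ satisfies (\ref{strict}).

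Make these choices odd and extend them linearly to maps $\eta,\upsilon\colon Y\to\R^n$, where $\upsilon(\sigma)=(u_\sigma,0)$. All vertices of a simplex of $Y$ have a common label. By (\ref{half}) and (\ref{strict}) for this label, $\eta$ and $\upsilon$ do not vanish, and neither do the linear homotopies from $\xi$ to $\eta\circ\mu$ and from $(u,0)$ to $\upsilon\circ\mu$. Finally, $\R^n\setminus0$ is $(n-2)$-connected and the involution on $Y$ is free, so $\eta$ and $\upsilon$ are homotopic through odd maps.
$\Box$\\

Define a convex cone $C(\omega)=\prod_{i\in\I}C_i(\omega)\subset\R^\I$ as follows: $C_i(\omega)=\R$ if $\rho_i(\omega)>0$, and $C_i(\omega)=\R_{\geqslant0}\cdot Dp_i(\omega)$ if $\rho_i(\omega)=0$.

\begin{lemma}\label{section}
There is an odd continuous map $\Psi\colon\Omega\to\R^\I$ such that $\Psi(\omega)\in C(\omega)\setminus0$ for all $\omega$.
\end{lemma}

{\it Proof.}
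Let $D^j\subset\R^j$ be the unit ball. By lemma \ref{key} and the Tietze theorem, there is an odd map $H\colon\Omega\times D^j\to\R^n$ with three properties: $H(\omega,0)=\xi$; $H(\omega,u)=(u,0)$ for $|u|=1$; and $H(\omega,tu)\ne0$ for $(\omega,u)\in\B$, $0\leqslant t\leqslant1$. The odd map
$$
\Theta(\omega,u)=\bigl(H(\omega,u),\ ((1-|u|)\Theta_w(\omega,u))_{w\in W}\bigr)\in\R^j\times C(\omega)
$$
vanishes nowhere. It remains to eliminate the variable $u$.

For a cone $C$, let $\E(C)$ be the space of maps $D^j\to(\R^j\times C)\setminus0$ equal to $u\mapsto(u,0)$ on $\partial D^j$. Embed $C\setminus0$ in $\E(C)$ by sending $c$ to the map $u\mapsto(u,(1-|u|)c)$. If $C$ has a factor that is a ray, both spaces are contractible. If $C$ is a linear space of dimension $r$, this inclusion is equivalent to the suspension map $S^{r-1}\to\Omega^jS^{r+j-1}$ into the $j$-fold loop space. By Freudenthal's theorem it is then $(2r-3)$-connected.

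Triangulate the semialgebraic set $\Omega$ equivariantly, so that the signs of all $\rho_w$ and $Dp_w$ are constant on open simplices. Then $C(\omega)$ is a constant cone $C_\Delta$ on the interior of each simplex $\Delta$, and $C_{\Delta'}\subset C_\Delta$ if $\Delta'$ is a face of $\Delta$. If $C_\Delta$ is linear, the interior of $\Delta$ consists of critical triples over faces parallel to some $F$. Then
$$
\dim\Delta\leqslant2\dim F\leqslant2(d+|W(F)|)-3,
$$
because $d\geqslant2$. So in every case the pair $(\E(C_\Delta),C_\Delta\setminus0)$ is $(\dim\Delta)$-connected.

By induction on skeleta, the map $\omega\mapsto\Theta(\omega,\cdot)$ can be deformed on each $\Delta$, inside $\E(C_\Delta)$, to a map into $C_\Delta\setminus0$. We treat one simplex of each pair $\Delta,\bar\Delta$ and extend by symmetry. The result is $\Psi$.
$\Box$\\

{\it Proof of proposition \ref{formal}.}
Extend $\Psi$ to an odd map on $\hP$ and put $\Phi_i=Dp_i+R\rho_i\Psi_i$. At each $\omega\in\Omega$ some $\Psi_i$ is non-zero. Either $\rho_i(\omega)>0$, or $Dp_i(\omega)$ is non-zero and has the sign of $\Psi_i(\omega)$. In both cases $\Phi_i\ne0$ on a fixed neighbourhood of $\omega$ for all large $R$. By compactness, for some $R$ the $\Phi_i$ have no common zero on $\Omega$. Approximate $\Psi$ by an odd polynomial map and take $\theta=0$. This gives a system without zeros on $\Omega$. By lemmas \ref{crit} and \ref{generic}, a generic perturbation removes all remaining zeros.
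$\Box$\\

{\it Proof of proposition \ref{integrate}.}
Fix $i\in\I$ and write $p=p_i$, $\rho=\rho_i$. We show that, after a perturbation, $\Phi_i$ can be replaced by $Dy$ with $y=pe^\psi$ without creating zeros. Doing this for each $i$ in turn proves the proposition.

Let $\Sigma$ be the set of triples that satisfy all conditions for a zero except $\Phi_i=0$. It is compact and invariant, and $\Phi_i\ne0$ on it. Put $\Sigma^+=\Sigma\cap\{\Phi_i>0\}$. As $Dy$ is odd, it suffices to make $Dy$ positive on the compact set $\Sigma^+$. At points of $\Sigma^+$ with $\rho=0$ we have $Dp>0$. At these points $p(x')=0$, and $Dy>0$ for any $\psi$. The set $\Sigma^\circ=\Sigma\cap\{\rho>0\}$ consists of critical triples, and in each $\Omega(F,F')$ that it meets it is defined by $c(F)-1$ equations.

{\it Step 1: general position.} The hypothesis says that $3\dim F<2(c(F)-1)$. After a generic perturbation the following hold.
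\begin{itemize}
\item[(a)] Two different triples of $\Sigma^\circ$ with the same first point have the form $(x,x,\pm\xi)$.
\item[(b)] Let $\Xi(x,\xi)=0$ be the equations of the diagonal part of $\Sigma^\circ$ over $\mathring F$, where $\xi$ runs over the unit sphere of $L_F$. At every solution, $d\Xi$ is injective on the space of vectors $(t\xi,\dot\xi)$ with $t\in\R$, $\dot\xi\in L_F$, $\dot\xi\perp\xi$.
\end{itemize}
Indeed, the pairs $\omega_1,\omega_2$ excluded in (a), with first point in $\mathring F$, range over manifolds of dimension at most $3\dim F$. The functionals $Df(\omega_1)$ and $Df(\omega_2)$ are independent, so we have $2(c(F)-1)$ independent equations. In (b), the data $(x,\xi,[t:\dot\xi])$ form a manifold of dimension $3\dim F-2$. The functionals $df_x(\xi)$ and $t\,d^2f_x(\xi,\xi)+df_x(\dot\xi)$ are independent, so $\Xi=0$ and $d\Xi(t\xi,\dot\xi)=0$ are again $2(c(F)-1)$ independent equations.

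{\it Step 2: the diagonal.} Let $(x_0,x_0,\xi_0)\in\Sigma^+\cap\Sigma^\circ$ and $F=F(x_0)$. By (b), we can form linear combinations $\Xi'\in\R$ and $\Xi''\in\xi_0^\perp\cap L_F$ of the components of $\Xi$ such that $d\Xi'(t\xi_0,\dot\xi)=t$ and $d\Xi''(t\xi_0,\dot\xi)=\dot\xi$ at $(x_0,\xi_0)$. Solve $\Xi''=0$ locally for $\xi=\xi(x)$ and put $\beta(x)=\Xi'(x,\xi(x))$. Then $d\beta_{x_0}(\xi_0)=1$.

If $(x,x,\xi)\in\Sigma^+$ and $x\in\mathring F$ is close to $x_0$, then $\xi$ is close to $\xi_0$, by (a) and compactness. So $\beta(x)=0$ and $d\beta_x(\xi)>0$. Multiply $\beta$ by a bump function and extend it to $P$, with support away from all other faces of dimension at most $\dim F$. We obtain a function $\tilde\beta$ such that $D\tilde\beta>0$ at $(x_0,x_0,\xi_0)$, and $D\tilde\beta\geqslant0$ at all diagonal triples of $\Sigma^+\cap\Sigma^\circ$ over faces of dimension at most $\dim F$.

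Start with $y=p$. Suppose that $Dy>0$ at the diagonal triples of $\Sigma^+$ over faces of dimension less than $k$. The diagonal triples of $\Sigma^+$ over the $k$-skeleton with $Dy\leqslant0$ form a compact subset of $\Sigma^\circ$ lying over open $k$-faces. So a finite sum $\psi$ of functions $\tilde\beta$ has $D\psi>0$ on this subset. On the diagonal
$$
D(ye^{C\psi})=e^{C\psi}(Dy+Cy\,D\psi).
$$
For large $C$ this is positive at all diagonal triples of $\Sigma^+$ over the $k$-skeleton. By induction we may assume that $Dy>0$ at all diagonal triples of $\Sigma^+$.

{\it Step 3: off the diagonal.} The set $\Sigma'=\Sigma^+\cap\{Dy\leqslant0\}$ is now compact, off-diagonal, and contained in $\Sigma^\circ$. Let $A$ be the set of first points of the triples in $\Sigma'$. Let $B$ be the set of second points of all triples in $\Sigma^+$.

These compact sets are disjoint. Indeed, suppose that $x$ is the first point of $\omega_1\in\Sigma'$ and the second point of $\omega\in\Sigma^+$. Then $p(x)>0$, so $\omega\in\Sigma^\circ$. By (a), $\bar\omega=\omega_1$. But $\Phi_i(\bar\omega)<0<\Phi_i(\omega_1)$.

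Take a smooth function $\psi\geqslant0$ that vanishes near $B$ and is positive on $A$, and replace $y$ by $ye^{C\psi}$. This does not decrease $Dy$ anywhere on $\Sigma^+$, and for large $C$ it makes $Dy$ positive on $\Sigma'$.
$\Box$

\section{Equivariant immersions of quasitoric manifolds}

\begin{theorem}\label{imm}
Every quasitoric manifold $M^{2n}$, $n\geqslant2$, has a real-algebraic equivariant immersion in $\R^{\lfloor n/2\rfloor}\times\C^q$.
\end{theorem}

We state the main step in a form that also covers the case $q=n$ of theorem \ref{main}.

\begin{lemma}\label{hp}
Let $1\leqslant d<n$ and $J\subset W$. Let $Q\subset P$ be a union of open faces that is open or closed in $P$. Suppose that for every $x\in Q$, with $F=F(x)$:
\begin{enumerate}
\item $L_F$ is the common kernel of the $dp_w(x)$, $w\in J\setminus W(F)$;
\item $d+|J\cap W(F)|>\dim F$;
\item $x\in O_w$ for at least $n-d$ weights $w\in J$.
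\end{enumerate}
Then there are smooth functions $g_i>0$ near $Q$ such that the map $y=(p_ig_i)$, $i\in\{1,\ldots,d\}\cup J$, has rank $n$ at every point of $Q$.
\end{lemma}

{\it Proof.}
Put $j=n-d$. Consider continuous families of linear maps
$$
A(x)\colon\R^j\oplus\R^n\to\R^j\oplus\R^d\oplus\R^J,\qquad x\in Q,
$$
whose $w$-th component is $(u,\xi)\mapsto\mu_w\,dp_w(\xi)+p_w\,\alpha_w(u,\xi)$. Here $\mu_w>0$ is a continuous function and $\alpha_w$ is a continuous family of linear forms. Such families form a convex set, which contains $\mathrm{id}\oplus dy$ for any choice of the $g_i$. By (1), $A(x)$ is injective if and only if its restriction
$$
A_F(x)\colon\R^j\oplus L_F\to\R^j\oplus\R^d\oplus\R^{J\cap W(F)}
$$
is injective.

Choose linear forms $\gamma_w$ on $\R^j$, any $j$ of which are independent, and continuous functions $\kappa_w\geqslant0$ positive exactly on $O_w$. Identify $\R^j\oplus\R^d$ with $\R^n$ and put
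$$
A(u,\xi)=\Bigl(\xi-\sum_{w\in J}\kappa_w\gamma_w(u)\nabla p_w,\ \bigl(dp_w(\xi)+p_w\kappa_w\gamma_w(u)\bigr)_{w\in J}\Bigr).
$$
This family is injective. Indeed, if $A(u,\xi)=0$, then pairing the first component with $\xi$ gives $|\xi|^2+\sum p_w\kappa_w^2\gamma_w(u)^2=0$. So $\xi=0$, and $\kappa_w\gamma_w(u)=0$ whenever $p_w(x)>0$. The gradients $\nabla p_w(x)$ with $x\in O_w$ and $p_w(x)=0$ are independent, by lemma \ref{cover}(1) and $(*)$. Hence $\kappa_w\gamma_w(u)=0$ for all $w\in J$, and $u=0$ by (3).

Suppose inductively that we have an injective family $A$ and a map $y$ with $A_F=\mathrm{id}\oplus dy|_{L_F}$ on the $(k-1)$-skeleton of $Q$. Convex combinations of $A$ and $\mathrm{id}\oplus dy$ are injective on this skeleton, hence near it. So we may assume that $A=\mathrm{id}\oplus dy$ near the skeleton.

Let $\mathring F\subset Q$ be an open $k$-face and $r=d+|J\cap W(F)|>k$. The pair of Stiefel manifolds $(V_{j+k}(\R^{j+r}),V_k(\R^r))$ is $(r-1)$-connected. Therefore $A_F$ is homotopic to a family $\mathrm{id}\oplus A'$, with $A'\colon L_F\to\R^r$ injective. By the Smale--Hirsch theorem, $A'$ is homotopic to the differential of an immersion $\mathring F\to\R^r_{>0}$. Both homotopies are fixed near the $(k-1)$-skeleton. The immersion defines new functions $g_i$ on $\mathring F$, which we extend smoothly without changing them near that skeleton. The homotopies on the $k$-faces extend to a homotopy of $A$. We cut it off outside a small neighbourhood of the $k$-skeleton, so that it stays injective. This completes the induction.
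$\Box$\\

{\it Proof of theorem \ref{imm}.}
Let $d=\lfloor n/2\rfloor$ and $J=W$. Let $Q$ be the union of the closed faces with $\dim F-2e(F)>d$. Condition (1) follows from $(*)$, and (2) is clear. Condition (3) follows from lemma \ref{cover}, since $d+1\geqslant n-d$. Lemma \ref{hp} gives an integrable system without diagonal zeros over $Q$. A generic perturbation removes the other diagonal zeros by lemma \ref{generic}, and lemma \ref{criterion} applies.
$\Box$\\

The remaining case of theorem \ref{main} uses the classical device of shrinking an immersed manifold into a neighbourhood of a spine; compare \cite{Hirsch61}.

\begin{proposition}\label{coloured}
If $q=n=2d-2\geqslant4$, then there is an integrable system without zeros.
\end{proposition}

{\it Proof.}
Here $W_v=W$ for every $v$. So $O_w=P$, each $\lambda_a$ is dual to one weight, and $p_w$ is the product of the $\ell_a$ over the pairwise disjoint facets dual to $w$. Choose $J\subset W$ with $|J|=d-1$. Call a facet {\it free} if its weight is not in $J$, and let $Q$ be the complement of the free facets. An open face of codimension $t$ in $Q$ has $d+|J\cap W(F)|=n+1-t$. Thus lemma \ref{hp} gives an immersion $y\colon Q\to\R^d\times\R^J$.

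The group $\{\pm1\}^J$ acts on the smooth manifold
$$
X=\{(x,\zeta)\in Q\times\R^J\colon\zeta_w^2=p_w(x)\}
$$
with quotient $Q$. The function $f=|x-x_0|^2-\sum_{a\ \mathrm{free}}\log\ell_a(x)$ is proper, bounded below and strictly convex on $Q$. On each open face it has at most one critical point, a non-degenerate minimum. For generic $x_0$, the derivatives of $f$ at such a point with respect to the vanishing coordinates $\ell_a$ are non-zero. Then $f$ is a Morse function on $X$. For every $S\subset J$, its restriction to $\{\zeta_w=0,\ w\in S\}$ has indices at most $|J|-|S|$.

Take the downward gradient flow of $f$ for an invariant metric. Let $\Gamma\subset Q$ be the image of the union of the unstable manifolds. It is compact and attracts every compact set. The part of $\Gamma$ on which exactly $t$ of the functions $p_w$, $w\in J$, vanish is a finite union of manifolds of dimension at most $|J|-t$.

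Two points of $\Gamma$ with the same image under $y$ have the same vanishing functions $p_w$, $w\in J$. Since $2(|J|-t)<d+|J|-t$, a generic small perturbation of the $g_i$ makes $y$ injective on $\Gamma$. Then $y$ is an embedding on a neighbourhood $U$ of $\Gamma$.

First push $P$ into $Q$ along a vector field that is tangent to the non-free facets and points inward on the free ones. Then apply the gradient flow for a long time; it descends smoothly to $Q$, because a smooth even function of $\zeta_w$ is a smooth function of $\zeta_w^2$. We obtain an embedding $\vartheta\colon P\to U$ such that $p_w\circ\vartheta$ is $p_w$ times a positive smooth function for each $w\in J$. So $y\circ\vartheta$ is an embedding of $P$ that again has the form $(p_ig_i)$. Complete it by $g_w=1$ for $w\notin J$ and $\theta=0$.
$\Box$

\section{Products of projective spaces}

\begin{theorem}\label{products}
Let $M=\CP^{n_1}\times\ldots\times\CP^{n_k}$ with all $n_i\geqslant2$ and the standard torus action, so that $2q=\sum n_i(n_i+1)$. The least dimension of a real representation in which $M$ embeds equivariantly is $2q+k$. The same is true for immersions.
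\end{theorem}

{\it Proof.}
The upper bound follows by applying theorem \ref{edges} to each factor.

For the lower bound, consider first an equivariant immersion of $(\CP^2)^k$ in $\R^d\times\C^{3k}$. We claim that $d\geqslant k$. Realize the normal bundle as the orthogonal complement of the tangent bundle and pull it back by $s$ to $P=(\Delta^2)^k$. This gives a trivial bundle $N$ of rank $d+2k$.

Fix a factor $i$, with homogeneous coordinates $z_0,z_1,z_2$. Let $E_c=\{z_c=0\}$, $c=0,1,2$, be the corresponding facets of $P$, and let $S_c$ be the circle that rotates $z_c$. This circle rotates a $4$-dimensional subspace of the target, and over $E_c$ it rotates a $2$-dimensional subspace of the tangent space. Hence it rotates a plane subbundle of $N|_{E_c}$, and its action orients this subbundle.

Over $E_1\cap E_2$ the tangent space contains the weight planes of $z_1\bar z_0$ and $z_2\bar z_0$. So the subbundles defined by $S_1$ and $S_2$ both coincide there with the weight plane of $z_1\bar z_2$, and their orientations are opposite. The same happens over the other two intersections. Thus the three subbundles glue to a plane bundle $N_i$ over $E_0\cup E_1\cup E_2\simeq S^1$. It is non-orientable, because the orientation is reversed three times.

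The bundle $N_i$ lies in the $i$-th summand $\C^3$. So over the torus $(\partial\Delta^2)^k$ the bundles $N_1,\ldots,N_k$ are mutually orthogonal. Their complement in $N$ has rank $d$ and total Stiefel--Whitney class
$$
\prod_{i=1}^k(1+t_i)^{-1}=\prod_{i=1}^k(1+t_i),
$$
where the $t_i$ are the standard generators of the mod $2$ cohomology of the torus. Since $t_1\cdots t_k\ne0$, we get $d\geqslant k$.

Now let $M$ immerse equivariantly in $V=\R^d\oplus\C^q\oplus V'$, where $V'$ is a sum of $r$ non-trivial characters. For each of these characters mark a factor of $M$ on whose torus it is non-trivial. Let $H\subset T$ be generated by the tori of the marked factors and by the pointwise stabilizers of a coordinate plane $\CP^2$ in each of the $k'\geqslant k-r$ unmarked factors. A component $(\CP^2)^{k'}$ of $M^H$ immerses equivariantly in $V^H=\R^d\times\C^{3k'}$. Hence $d\geqslant k-r$, and $\dim V=2q+2r+d\geqslant2q+k$.
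$\Box$\\

Apply this to $(\CP^2)^{n/2}$ for even $n$ and to $(\CP^2)^{(n-3)/2}\times\CP^3$ for odd $n$. Together with theorems \ref{main} and \ref{imm} it gives the following.

\begin{corollary}
Let $n\geqslant2$. Denote by $d_{\mathrm{emb}}(n)$ the least $d$ such that every quasitoric manifold $M^{2n}$ embeds equivariantly in some representation of dimension $2q+d$. Define $d_{\mathrm{imm}}(n)$ in the same way for immersions. Then
$$
\lfloor n/2\rfloor=d_{\mathrm{imm}}(n)\leqslant d_{\mathrm{emb}}(n)\leqslant\min\bigl(n-1,\ \lceil n/2\rceil+1\bigr).
$$
\end{corollary}

In particular $d_{\mathrm{emb}}(2)=1$. For $n\geqslant3$ we do not know whether $d_{\mathrm{emb}}(n)=\lfloor n/2\rfloor$.

\end{document}
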